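\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\let\set\mathbb
\let\v\mathbf
\def\O{\mathrm{O}}
\def\cP{\mathcal P}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\cV{\mathcal V}

\title{The Algebraic Degree of Systems with One Catalytic Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the algebraic degree of the solution of a system of polynomial functional equations with one catalytic variable, over an arbitrary field. The bound is attained for linear systems, even by inhomogeneous lattice walks, and for single equations of order one. In all other cases it is not attained, but it is asymptotically exact when the degrees of the equations grow. For nonlinear systems, we identify the true maximum as the number of nodal curves in an explicit family.
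\end{abstract}

\section{Introduction}

Once a generating function is known to be algebraic, we usually want its minimal polynomial, and the chances of finding it depend largely on its degree. For fixed point equations with one catalytic variable, algebraicity is well understood. Bousquet-M\'elou and Jehanne~\cite{BMJ} proved it for a single polynomial equation. Buchacher and Kauers~\cite{BK} proved it for linear systems, in order to treat inhomogeneous walks in a half-space, and Asinowski et al.~\cite{ABBG} independently developed a kernel method for such systems. Notarantonio and Yurkevich~\cite{NY} then gave a constructive proof for all polynomial systems in characteristic zero. Without quantitative information, these results also follow from Popescu's approximation theorem~\cite{Po}. Recently, Banderier and Drmota~\cite{BD} described positive linear systems by context-free grammars.

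Much less is known about the degree. For homogeneous excursions with steps in $\{-k,\dots,\ell\}$, it is at most $\binom{k+\ell}{k}$~\cite{BF}, and Bousquet-M\'elou~\cite{BM} showed that this is optimal. For one nonlinear equation, Bostan et al.~\cite{BCNS,BNS} derived upper bounds from B\'ezout's theorem. For $n$ equations of order $k$ and total degree~$\delta$, the best bound we know of is that of~\cite[Thm.~2]{NY}. With $N=nk$, it reads
\[
  n^{2N^2}\bigl((k+1)\delta\bigr)^{N^2(n+2)+n}\big/N!^{N}.
\]
We are not aware of matching lower bounds for systems or for nonlinear equations.

We first show that the optimal bound for inhomogeneous walks with $n$ states is $\binom{n(k+\ell)}{nk}$ (Section~\ref{sec:walks}). For polynomial systems over any field, we prove the bound $\delta^n\binom DN$, where $D$ is the explicit degree of a discriminant (Section~\ref{sec:upper}). In the setting of~\cite{NY}, this is $\O(\delta^{N(n+2)+n})$ for fixed $n$ and~$k$. The smaller exponent comes simply from treating all boundary series together. The main work lies in the constant and in the lower bounds. We express the largest possible degree of a nonlinear system as a number of curves with $N$ nodes (Section~\ref{sec:generic}). We then decide when our bound is attained, prove that it is asymptotically exact, and give a lower bound for all values of the parameters (Section~\ref{sec:lower}). In the cases where our bound is not attained, we have no closed formula for the maximum.

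\section{Inhomogeneous Walks in the Half-Space}\label{sec:walks}

Let $\set K$ be a field, and write $\Delta f=(f(x,t)-f(0,t))/x$. We consider walks in $\set Z_{\geq0}\times\set Z^q$ which at any time are in one of $n$ states $0,\dots,n-1$. A Laurent polynomial $S_r^s\in\set K[x^{\pm1},\v u^{\pm1}]$ lists the weighted steps that lead from state $r$ to state~$s$. In~\cite{BK}, the states are the residue classes of some affine-linear functions of position and time. We assume that all exponents of $x$ lie between $-k$ and $\ell$, where $k,\ell\geq1$.

Let the walks start at $(i_0,\v j_0)$ in state~$0$, and let $F_s$ count those that end in state~$s$. As in~\cite{BK},
\begin{equation}\label{eq:walks}
  F_s=[s=0]\,x^{i_0}\v u^{\v j_0}+t\sum_r([x^{\geq0}]S_r^s)F_r+t\sum_r\sum_{j=1}^k([x^{-j}]S_r^s)\Delta^jF_r.
\end{equation}

\begin{thm}\label{thm:walks}
The series $F=\sum_sF_s$ has degree at most $\binom{n(k+\ell)}{nk}$ over $\set K(x,\v u,t)$. For all $n,k,\ell$, there is a time-inhomogeneous model on the half-line, with positive integer weights, for which both $F$ and $F_0$ have exactly this degree.
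\end{thm}

\begin{proof}
The bound is the linear case of Theorem~\ref{thm:upper} in the next section, applied over $\set K(\v u)$.

For sharpness, we start at the origin and use the steps $S_r(x)$ at the times congruent to $r$ modulo~$n$. Put $\Pi=S_0\cdots S_{n-1}$, $N=nk$, and $M=n(k+\ell)$. A general Laurent polynomial with exponents from $-N$ to $n\ell$ has simple zeros and simple critical points, the latter because $x^{-N}+x^{n\ell}$ does. Its critical values are distinct, because the derivative of a critical value with respect to the coefficient of $x$ is the critical point itself. Every such Laurent polynomial is a product like~$\Pi$, so we can choose positive integer weights for which $\Pi$ has these properties.

The monodromy group of $\Pi\colon\set P^1\to\set P^1$ is then transitive and generated by transpositions, so it is the symmetric group~$\mathfrak S_M$. Over the value~$0$, the map $\Pi$ is unramified and $t\mapsto t^{-n}$ is totally ramified. Hence $K=x^N(1-t^n\Pi)$ has Galois group $\mathfrak S_M$ over $\set C(t)$.

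By~\eqref{eq:walks}, each $F_{r+1}-tS_rF_r$ is a Laurent polynomial in~$x$, with indices taken modulo~$n$. So $KF_r$ is a polynomial in~$x$, and $F_r$ is rational in~$x$. The $N$ roots of $K$ with positive valuation in $t$ can be substituted into~$F_r$, so they are not poles. The other $n\ell$ roots have valuation $-1/\ell$ and are therefore conjugate over $\set Q((t^n))$. Since $F_0$ is defined over this field and is not a polynomial in~$x$, they are all poles of~$F_0$.

At such a root $X$, the residue of $F$ is the residue of $F_0$ times $\sum_{r<n}t^rS_0(X)\cdots S_{r-1}(X)$. This sum is nonzero, since $X$ has degree $M>(n-1)(k+\ell)$ over $\set C(t)$. Thus $F$ and $F_0$ have as poles exactly $n\ell$ of the $M$ roots of~$K$. Conjugation over $\set Q(t)$ moves this set to any other set of the same size, so both series have at least $\binom M{n\ell}=\binom MN$ conjugates.
\end{proof}

\begin{example}
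For two states and small steps, as in the running example of~\cite{BK}, the degree is at most~$6$, and $6$ occurs.
\end{example}

\section{Systems of Polynomial Functional Equations}\label{sec:upper}

Fix positive integers $n,k,\delta,\ell$ and put $N=nk$. Let $\v y=(\v y_0,\dots,\v y_k)$, where $\v y_j=(y_{1,j},\dots,y_{n,j})$. A polynomial has \emph{type} $(\delta,\ell)$ if its total degree in $\v y$ is at most $\delta$ and its degree in $x$ is at most~$\ell$. Let $\v a\in\set K[x,t]^n$ and $\v Q\in\set K[x,t,\v y]^n$ have components of type $(\delta,\ell)$. The system
\begin{equation}\label{eq:sys}
  \v f=\v a+t\,\v Q(x,t,\v f,\Delta\v f,\dots,\Delta^k\v f)
\end{equation}
determines a unique $\v f\in\set K[x][[t]]^n$. We write $\v b$ for the vector of the $N$ \emph{boundary series} $[x^j]f_i$ with $j<k$. Define
\[
  D=\delta^n+(N-1)\delta^n\gamma_n+n\ell\,\delta^{n-1}\gamma_{n+1},
  \qquad\text{where}\quad
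  \gamma_n=1+2n(\delta-1)+\tbinom{n+1}2(\delta-1)^2.
\]

\begin{thm}\label{thm:upper}
For every field $\set K$ and every system~\eqref{eq:sys},
\[
  [\set K(t,\v b):\set K(t)]\leq\binom DN
  \qquad\text{and}\qquad
  [\set K(x,t,\v b,\v f):\set K(x,t)]\leq\delta^n\binom DN.
\]
For $\delta=1$, we have $D=n(k+\ell)$, and the bounds hold whatever the degree of $\v a$ is.
\end{thm}

The idea is to view $\v b$ as the parameter of a curve with $N$ nodes. The parameters of singular curves form a hypersurface of degree~$D$, and at $\v b$, this hypersurface has $N$ branches crossing each other. We will see that there are at most $\binom DN$ such points.

It suffices to do this for the \emph{generic system}, in which $\v a$ and $\v Q$ are free of $t$ and have indeterminates $\v c$ as coefficients. Its solution lies in $\set Z[\v c][x][[t]]^n$. For this system, we put
\[
  \set F=\set Q(\v c,t)\qquad\text{and}\qquad d=[\set F(\v b):\set F].
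\]

\begin{lem}\label{lem:spec}
Neither of the two degrees in Theorem~\ref{thm:upper} exceeds its value for the generic system.
\end{lem}

\begin{proof}
Suppose that some monomials in $\v b,\v f$ satisfy a nontrivial linear relation over $\set Z[\v c,x,t]$. Replace each indeterminate in $\v c$ by a polynomial in $t$ with new indeterminate coefficients~$\v c'$. This map is injective, so the relation stays nontrivial. The existence of a relation of bounded degree in $x$ and $t$ means that the maximal minors of a matrix over $\set Z[\v c']$ with finitely many columns vanish. This survives every specialization of $\v c'$ to~$\set K$, and every system arises in this way. The same argument applies to monomials in $\v b$ and relations over $\set Z[\v c,t]$.
\end{proof}

Let $\cP$ be the complex vector space of all $n$-tuples $\v E$ of polynomials of type $(\delta,\ell)$ in $x,\v y$. Besides $(x,\v y)$, we use the coordinates $(x,\v w,\v z)$ given by
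\[
  \v w=\v y_k,\qquad \v z_j=\v y_j-x\v y_{j+1}\quad(0\leq j<k),
\]
and partial derivatives of $\v E$ refer to the latter. For fixed $\v z\in\set C^N$, the equations $\v E=0$ define a curve in $(x,\v w)$-space. A \emph{singularity} of $\v E$ over $\v z$ is a triple $\sigma=(x,\v w,\v v)$, with a row vector $\v v\in\set P^{n-1}$, such that
\begin{equation}\label{eq:sing}
  \v E=0,\qquad \v v\,\partial_{\v w}\v E=0,\qquad \v v\,\partial_x\v E=0.
\end{equation}
If one coordinate of $\v v$ is normalized to~$1$, this says that $\sigma$ is a critical point of the function $\v v\v E$ with critical value~$0$. We call $\sigma$ a \emph{node} if the critical point is nondegenerate, and we call $\v v\,\partial_{\v z}\v E\in\set C^N$ its \emph{normal}. A node extends to a critical point over all nearby~$\v z$. The critical value is then an analytic function $g(\v z)$, and its gradient is the normal.

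A \emph{configuration} of $\v E$ consists of a point $\v z$ and singularities $\sigma_1,\dots,\sigma_N$ over $\v z$ with distinct coordinates $x_1,\dots,x_N$. It is \emph{regular} if the $\sigma_a$ are nodes with linearly independent normals. In this case it is a simple solution of the $N$ copies of~\eqref{eq:sing}, which are $N(2n+1)$ equations in as many unknowns.

\begin{lem}\label{lem:node}
Let $\v w(x)$ be a power series in $x-\xi$ with $\v E(x,\v w(x),\v z)=0$, and put $\v J(x)=\partial_{\v w}\v E(x,\v w(x),\v z)$. If $\det\v J$ has a simple zero at $\xi$ and $\v v$ spans the left kernel of $\v J(\xi)$, then $(\xi,\v w(\xi),\v v)$ is a node.
\end{lem}

\begin{proof}
Differentiating $\v E(x,\v w(x),\v z)=0$ gives $\v v\,\partial_x\v E=0$. Say $v_1=1$. With $\tilde{\v w}=\v w-\v w(x)$, we have $\v v\v E=\v v\v J(x)\tilde{\v w}+\O(\tilde{\v w}^2)$. So the Hessian with respect to $(\tilde{\v w};x,v_2,\dots,v_n)$ has the form
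$\bigl(\begin{smallmatrix}*&\v A^{\top}\\ \v A&0\end{smallmatrix}\bigr)$,
where the rows of $\v A$ are $\v v\v J'(\xi)$ and the last $n-1$ rows of $\v J(\xi)$. Replacing the first row of $\v J(x)$ by $\v v\v J(x)$ shows that $\det\v A=(\det\v J)'(\xi)\neq0$.
\end{proof}

Embed $\overline{\set Q(\v c)}((t^{1/k}))$ into~$\set C$. The generic system then defines an element $\v E^*=\v y_0-\v a-t\v Q$ of~$\cP$, whose coefficients are algebraically independent over~$\set Q$. The field $\set F$ is purely transcendental over the field $\set Q(\v E^*)$ they generate. An element that is algebraic over $\set Q(\v E^*)$ therefore has the same conjugates over both fields.

The next lemma is the nonlinear kernel method of~\cite{BMJ,NY}, combined with the eigenvector argument of~\cite{BK}.

\begin{lem}\label{lem:kernel}
$\v E^*$ has a regular configuration with $\v z=\v b$ and $\v w_a=(\Delta^k\v f)(x_a)$ for all~$a$.
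\end{lem}

\begin{proof}
The system says that $\v E^*(x,\Delta^k\v f,\v b)=0$. Along this solution, $\v J=x^k\v I-t\v P(x,t)$ with $\v P=\sum_jx^{k-j}\partial\v Q/\partial\v y_j$. The entries of $\v P(0,0)$ are algebraically independent. So this matrix has distinct nonzero eigenvalues $\lambda_i$ and a basis of left eigenvectors~$\v e_i$.

By Hensel's lemma, each of the $N$ pairs $(i,\xi)$ with $\xi^k=\lambda_i$ gives a simple root $x_a=\xi t^{1/k}+\cdots$ of $\det\v J$, with a kernel vector $\v v_a=\v e_i+\O(t^{1/k})$. By Lemma~\ref{lem:node}, we obtain $N$ nodes. For $j<k$, the $j$th block of the normal is
\[
  \v v_a\,\partial_{\v z_j}\v E^*=x_a^j\v v_a+\O(t)=t^{j/k}\bigl(\xi^j\v e_i+\O(t^{1/k})\bigr).
\]
The vectors $(\v e_i,\xi\v e_i,\dots,\xi^{k-1}\v e_i)$ are linearly independent by Vandermonde's determinant, and hence so are the normals.
\end{proof}

Since $\cP$ contains all tuples of affine-linear polynomials in $x,\v y$, the $2n+1$ conditions~\eqref{eq:sing} on $\v E$ are independent for every $(\v z,\sigma)$. The triples $(\v E,\v z,\sigma)$ satisfying them thus form an irreducible variety. By Lemma~\ref{lem:kernel}, its general member is a node with nonzero normal. For general~$\v E$, the singularities therefore form a variety $\Sigma_{\v E}$ of pure dimension $N-1$, none of whose components is contracted by the projection to~$\v z$. Let $\cD_{\v E}$ be the divisor in $\set P^N$ obtained by pushing $\Sigma_{\v E}$ forward and taking the closure. The following lemma shows that it has degree~$D$.

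\begin{lem}\label{lem:line}
Let $L\subseteq\set C^N$ be a line. A general $\v E\in\cP$ has exactly $D$ singularities over the points of~$L$, and they are simple solutions of~\eqref{eq:sing} with $\v z\in L$.
\end{lem}

\begin{proof}
The solutions are simple by Bertini's theorem. To count them, put $m=N+n$ and $G=\set P^1\times\set P^m$, with coordinates $(x':x)$ and $(h:\v y)$ and hyperplane classes $T$ and~$H$. Choose affine coordinates $z_1,\dots,z_N$ on $\set C^N$ with $L=\{z_1=\dots=z_{N-1}=0\}$. Then $z_i=s_i/(hx')$ for forms $s_i$ of class $H+T$.

For every $(x':x)$, the linear forms $x'y_{i,j}-xy_{i,j+1}$ and $h$ are independent. So the divisors of $s_1,\dots,s_N,h,x'$ have simple normal crossings. By Bertini's theorem, this remains true when we add the divisors of $E_1,\dots,E_n$. In particular,
\[
  S=\{\v E=0,\ s_1=\dots=s_{N-1}=0\}\subseteq G
\]
is a smooth surface, and $B=S\cap\{hx'=0\}$ is a normal crossing divisor on it.

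By the method of Lagrange multipliers, the singularities over $L$ are the critical points of $z_N$ on $S\setminus B$, with the same multiplicities. These are the zeros of the section
\[
  hx'\,dz_N=ds_N-s_N\,(dh/h+dx'/x')
\]
of $\Omega_S(\log B)\otimes\cO(H+T)$. This section has no zero on~$B$: where $s_N\neq0$, it has a nonzero residue, and where $s_N=0$, the form $ds_N$ is part of a local basis. So the number we want is the second Chern number of this bundle.

The logarithmic cotangent bundle of $G$ is $\cO(-H)^m\oplus\cO(-T)$, and the conormal bundle of $S$ is $\cO(-\delta H-\ell T)^n\oplus\cO(-H-T)^{N-1}$. The total Chern class of our bundle is therefore
\[
  (1+T)^m(1+H)\bigl(1-(\delta-1)H-(\ell-1)T\bigr)^{-n}.
\]
As $T^2=0$, its part of degree two is
\[
  \Bigl(n(\delta-1)+\tbinom{n+1}2(\delta-1)^2\Bigr)H^2+\Bigl(N+n\ell+n(\delta-1)\bigl(N-1+(n+1)\ell\bigr)\Bigr)HT.
\]
On $S$, we have $H^2=(N-1)\delta^n+n\ell\delta^{n-1}$ and $HT=\delta^n$. Substituting these values gives~$D$.
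\end{proof}

A \emph{crossing point} of a hypersurface $\Gamma\subseteq\set C^N$ is a point at which $\Gamma$ contains $N$ smooth analytic hypersurface germs with linearly independent normals.

\begin{lem}\label{lem:cross}
A hypersurface $\Gamma\subseteq\set C^N$ of degree at most $D$ has at most $\binom DN$ crossing points. Equality is only possible for a union of hyperplanes.
\end{lem}

\begin{proof}
We may assume $N\geq2$. Let $P$ be a squarefree polynomial defining~$\Gamma$, and let $Z$ be the union of the $(N-2)$-dimensional components of its singular locus. A general plane section of $\Gamma$ is a reduced curve with at least $\deg Z$ singular points. Hence $\deg Z\leq\binom D2$, and equality forces this curve to consist of lines, and $\Gamma$ to consist of hyperplanes.

Take $c$ crossing points. Choose a direction $\v u$ that is tangent to none of their germs, and such that $\Gamma$ contains no line with this direction. For parameters $\eta=(\eta_3,\dots,\eta_N)$, consider the conditions
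\[
  \v z\in Z,\qquad P(\v z+\eta_a\v u)=0\quad(a=3,\dots,N).
\]
The solutions $(\v z,\eta)$ form a variety of dimension at most $N-2$, so a general $\eta$ admits finitely many~$\v z$. For $\v z\in Z$, the function $s\mapsto P(\v z+s\v u)$ has a double zero at~$0$. So the equations are equivalent to the vanishing of its divided differences at $0,0,\eta_3,\dots,\eta_a$, for $a=3,\dots,N$. These have degree at most $D-a+1$ in~$\v z$. By B\'ezout's theorem, there are at most $\deg Z\cdot(D-2)\cdots(D-N+1)$ solutions.

Now let $\eta$ be general and small. At a crossing point, we can require $\v z$ to lie on two of the germs, and the points $\v z+\eta_a\v u$ to lie on the other $N-2$ germs in any order. By the implicit function theorem, each of these $N!/2$ choices gives a nearby solution. These solutions are distinct, because each germ meets the line $\v z+\set C\v u$ only once. Comparing the two counts gives $c\leq\binom DN\deg Z/\binom D2$.
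\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:spec}, we only need to consider the generic system. The configuration of Lemma~\ref{lem:kernel} is a simple solution of equations over $\set Q(\v E^*)$, so $\v b$ is algebraic. Each of its $d$ conjugates belongs to a regular configuration of~$\v E^*$. The germs $g=0$ of the $N$ nodes make it a crossing point of $\cD_{\v E^*}$. Lemmas~\ref{lem:line} and~\ref{lem:cross} give $d\leq\binom DN$.

Next, $\Delta^k\v f$ is a simple solution of the $n$ equations $\v E^*(x,\v w,\v b)=0$, which have degree at most $\delta$ in~$\v w$. So it generates an extension of $\set F(x,\v b)$ of degree at most $\delta^n$, and this extension contains~$\v f$.

Finally, let $\delta=1$ and let $\v a$ have any degree. The proofs of Lemmas~\ref{lem:spec} and~\ref{lem:kernel} still apply. Now $\det\v J\in\set F[x]$ has degree at most $n(k+\ell)$, and $\v b$ is the unique solution of the linear equations $\v v_a\v E^*(x_a,0,\v z)=0$. Each conjugate of $\v b$ is thus determined by a set of $N$ roots of $\det\v J$.
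\end{proof}

\section{Systems with Generic Coefficients}\label{sec:generic}

To bound $d$ from below, we must know which configurations are conjugate to the one of Lemma~\ref{lem:kernel}. Let $\cB$ be the variety of all tuples $(\v z;\sigma_1,\dots,\sigma_N)$, without any equations imposed. It is irreducible of dimension $r=N(2n+1)$. Write $p_a=(x_a,\v w_a,\v z)$. We call a tuple \emph{spread} if the $x_a$ are distinct and nonzero, and if the $N\times N$ matrix of the values $y_{i,j}(p_a)$ with $1\leq j\leq k$ is invertible.

\begin{thm}\label{thm:exact}
Among all systems~\eqref{eq:sys} over all fields, the largest degree of $\set K(t,\v b)$ over $\set K(t)$ is~$d$, and the largest degree of a component $f_i$ over $\set K(x,t)$ is $\delta^nd$. Both values are attained over~$\set Q$.

If $\delta\geq2$, then a general $\v E\in\cP$ has exactly $N!\,d$ spread configurations, and the degree $d$ is already attained by the single series $f_1(0,t)$.
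\end{thm}

The proof rests on two lemmas. The first one solves an interpolation problem, and the second one shows that it applies to our configuration.

\begin{lem}\label{lem:interp}
Let $\delta\geq2$, and fix a spread tuple. Then there is an $\v E\in\cP$ for which the $r$ left hand sides of~\eqref{eq:sing} at $\sigma_1,\dots,\sigma_N$ have arbitrarily prescribed values, and for which $\v E(0,\v w,\v z)$ is an arbitrarily prescribed tuple of polynomials of degree at most~$\delta$ in~$\v w$.
\end{lem}

\begin{proof}
We keep $\v z$ fixed and work in $(x,\v w)$-space. There are linear forms $\Lambda_a$ in $\v y_1,\dots,\v y_k$ with $\Lambda_a(p_b)=[a=b]$. The polynomial
\[
  L_{a,i}=w_i-w_{a,i}-(x-x_a)\sum_{b\neq a}\frac{w_{b,i}-w_{a,i}}{x_b-x_a}\Lambda_b
\]
vanishes at all $p_b$, and its differential at $p_a$ is $dw_i$. So $\Lambda_a^2$, $(x-x_a)\Lambda_a^2$, and the $L_{a,i}\Lambda_a$ have type $(2,1)$, vanish to second order at $p_b$ for $b\neq a$, and span all $1$-jets at~$p_a$. We can thus prescribe the $1$-jets of $\v E$ at all~$p_a$.

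Since $x\v y_{j+1}=\v y_j-\v z_j$, the product $x\Lambda_a$ agrees with a polynomial of type $(1,0)$. For affine-linear $\lambda(\v w)$, the same is then true for $\lambda-\sum_a\lambda(\v w_a)x\Lambda_a/x_a$. This polynomial vanishes at all $p_a$ and restricts to $\lambda$ on $x=0$. Products of $\delta$ such polynomials have zero $1$-jets at all~$p_a$, and their restrictions to $x=0$ span the polynomials of degree at most~$\delta$.
\end{proof}

\begin{lem}\label{lem:spread}
For $\delta\geq2$, the configuration of Lemma~\ref{lem:kernel} is spread.
\end{lem}

\begin{proof}
We must show that the matrix of the values $(\Delta^jf_i)(x_a)$ with $1\leq j\leq k$ is invertible. As $\det\v J\equiv x^N\bmod t$, Weierstrass division by $\det\v J$ gives each $\Delta^jf_i$ a remainder of degree less than $N$ in~$x$, with coefficients in $\set Z[\v c][[t]]$. It suffices to show that these $N$ remainders are linearly independent, and we may check this after specializing~$\v c$.

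We take the system $f_i=tx(1+5if_i+f_i^2)$, for $i=1,\dots,n$. Then $\det\v J$ is $x^N$ times a unit, so the remainders are the truncations modulo~$x^N$. The $f_i$ count weighted Motzkin paths, and $[x^{s+1}]f_i=t^{s+1}\int u^s\,d\mu_i(u)$, where $\mu_i$ is the semicircle law on $[5i-2,5i+2]$.

We conclude with the classical argument for Angelesco systems. If the truncations were dependent, there would be a nonzero real polynomial $p$ of degree less than $N$ with $\int u^{j-1}p\,d\mu_i=0$ for all $i\leq n$ and $1\leq j\leq k$. It would change sign at least $k$ times in each of $n$ disjoint intervals, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The proof of Theorem~\ref{thm:upper} shows that $d$ and $\delta^nd$ are upper bounds. For $\delta=1$, the model of Theorem~\ref{thm:walks} attains them, and $d=\binom DN$. Let $\delta\geq2$.

By Lemma~\ref{lem:interp}, the pairs consisting of some $\v E\in\cP$ and a spread configuration of $\v E$ form a vector bundle $\mathcal I$ over an open subset of~$\cB$. So $\mathcal I$ is irreducible of dimension $\dim\cP$, and it is defined over~$\set Q$. Each of its points over $\v E^*$ has transcendence degree $\dim\cP$ and is therefore generic. Hence the spread configurations of $\v E^*$ are all conjugate over $\set Q(\v E^*)$. By Lemma~\ref{lem:spread}, they include the one of Lemma~\ref{lem:kernel}. In particular they are regular, and by genericity we can normalize $v_{a,1}=1$.

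We claim that the coordinate $z_{1,0}$ determines such a configuration up to the order of the~$\sigma_a$. Let $R\in\set Q[x,\v y]$ have type $(\delta,\ell)$. Let $\partial$ be the derivation of $\overline{\set Q(\v E^*)}$ that maps the coefficients of $E_1^*$ to those of $R$, and all other coefficients of $\v E^*$ to zero. Applying it to $\v v_a\v E^*(p_a)=0$ and using~\eqref{eq:sing}, we get $\nu_a\cdot\partial\v z+R(p_a)=0$, where $\nu_a$ is the normal of~$\sigma_a$. Consequently,
\[
  \partial z_{1,0}=\sum_a\kappa_aR(p_a),
\]
where $(\kappa_a)$ is a row of an invertible matrix that does not depend on~$R$. Some $\kappa_a$ is nonzero. Since permutations of the $\sigma_a$ are conjugations, all of them are.

Let $\v q_a$ be the column vector $(1,\v y(p_a))$. These vectors are linearly independent. Letting $R$ run through the monomials of type $(2,1)$, we see that $z_{1,0}$ determines the matrix pencil
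\[
  \sum_a\kappa_a(x_a-\xi)\,\v q_a\v q_a^{\top}\qquad(\xi\in\set C).
\]
We recover the points from it as in Jennrich's method for tensors. The rank drops exactly at $\xi=x_a$, where the column space loses the generator~$\v q_a$. Intersecting column spaces gives the lines spanned by the~$\v q_a$, hence the points~$p_a$. Finally, $p_a$ determines~$\v v_a$, because $\partial_{\v w}\v E^*$ has corank one there. This proves the claim. It follows that $f_1(0,t)$ and $\v b$ both have $d$ conjugates, and that there are $N!\,d$ spread configurations.

The vector $[x^k]\v f$ solves $\v E^*(0,\v w,\v b)=0$. By Lemma~\ref{lem:interp}, the coefficients of these equations are algebraically independent, and the function field of $\mathcal I$ is purely transcendental over the field they generate. The first coordinate of a solution of $n$ generic equations of degree $\delta$ has degree~$\delta^n$. So $[x^k]f_1$ has degree $\delta^n$ over the function field of~$\mathcal I$, and at least this degree over its subfield $\set Q(\v E^*,\v b)$. The pair $([x^0]f_1,[x^k]f_1)$ thus has at least $\delta^nd$ conjugates over~$\set F$. Conjugating $f_1\in\set C[[x]]$ coefficientwise gives as many distinct roots of its minimal polynomial over $\set F(x)$.

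By Hilbert's irreducibility theorem, there are rational values of $\v c$ for which the minimal polynomials of $f_1(0,t)$ and $f_1(x,t)$ keep their degrees and remain irreducible.
\end{proof}

\section{Systems of Large Degree}\label{sec:lower}

We can now compare the optimal bound $d$ with the explicit bound $\binom DN$.

\begin{thm}\label{thm:lower}
\begin{enumerate}
\item[(a)] We have $d=\binom DN$ if and only if $\delta=1$ or $N=1$.
\item[(b)] For fixed $n$ and $k$, we have $d=\binom DN\bigl(1-\O(1/(\delta+\ell))\bigr)$, uniformly in $\delta$ and~$\ell$.
\item[(c)] For all $n,k,\ell\geq1$ and $\delta\geq2$,
\[
  \Bigl(\tfrac12\,\delta^n\bigl(1+\tfrac\ell k\bigr)\Bigr)^{N}\leq d\leq\Bigl(9n^2\delta^{n+2}\bigl(1+\tfrac\ell k\bigr)\Bigr)^{N}.
\]
\end{enumerate}
\end{thm}

For part~(b), we count configurations by a top Chern class, as G\"ottsche~\cite{Go} does for nodal curves on surfaces. We use the following variant of the intersection index of Kaveh and Khovanskii~\cite{KK}.

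Normalize $v_{a,1}=1$, and let $W$ be a finite dimensional space of polynomial maps $\cB\to\set C^r$ whose values span $\set C^r$ at every spread point. Let $\#W$ be the number of spread zeros of a general element of~$W$. By Bertini's theorem, these zeros are simple and avoid any given proper subvariety. Simple zeros persist under perturbation, so no element of $W$ has more than $\#W$ simple spread zeros. In particular, $\#W$ is monotone in~$W$.

The evaluation maps $W\to\set C^r$ define a rational map from $\cB$ to a Grassmannian. On any projective model of $\cB$ on which this is a morphism, we get a vector bundle $\cV_W$ of rank $r$ generated by~$W$, and $\#W=\int c_r(\cV_W)$~\cite[Sect.~14.1]{Fu}.

A tuple $(\v E_1,\dots,\v E_N)\in\cP^N$ defines a map $\cB\to\set C^r$ if we evaluate the left hand sides of~\eqref{eq:sing} for $\v E_a$ at~$\sigma_a$. We regard $\cP$ as the diagonal in~$\cP^N$. For $\delta\geq2$, Theorem~\ref{thm:exact} says that $\#\cP=N!\,d$.

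\begin{lem}\label{lem:decoupled}
For $N\geq2$, we have $\#\cP^N=D^N$.
\end{lem}

\begin{proof}
Fix a point $q\in\set P^N$. For general $\v E$ and a general line $L$ through~$q$, Lemma~\ref{lem:line} gives $D$ simple singularities over~$L$. None of them lies over~$q$, because \eqref{eq:sing} imposes $2n+1$ conditions on $2n$ unknowns there. They account for the whole intersection of $L$ with $\cD_{\v E}$, so $q\notin\cD_{\v E}$.

The divisors $\cD_{\v E}$ thus have no base point. Hence $N$ general ones meet in a finite set, and $N-1$ general ones miss any given variety of dimension at most $N-2$. So the intersection of the $\cD_{\v E_a}$ consists of affine points near which all the maps $\Sigma_{\v E_a}\to\cD_{\v E_a}$ are finite. By B\'ezout's theorem and the projection formula, the fiber product of the $\Sigma_{\v E_a}$ over $\set C^N$ has $D^N$ points, counted with multiplicity. These are the zeros of $(\v E_1,\dots,\v E_N)$, and they are simple and spread.
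\end{proof}

To pass from $\cP^N$ to $\cP$, we let the coefficients of $\v E$ depend on the points~$p_a$. This lets us separate the points, and a convexity argument shows that it changes the count only slightly.

\begin{lem}\label{lem:asy}
Fix $n$ and $k$ with $N\geq2$. Let $\delta\geq2$ and $\mu=\max(\delta,\ell)\geq2N$. Then $N!\,d\geq D^N(1-\O(1/\mu))$.
\end{lem}

\begin{proof}
Let $\chi$ be the coordinate $x$ if $\ell\geq\delta$, and the coordinate $w_1$ otherwise. Put $\chi_a=\chi(p_a)$, and let $U$ be the space of polynomials of degree at most two in each of $\chi_1,\dots,\chi_N$. Multiplying a space $W$ by $U$ twists $\cV_W$ by the base point free class $\theta=2\sum_a\chi_a^*[\text{point}]$. Therefore
\[
  \phi(\lambda):=\#(U^\lambda\cP)=\sum_i\lambda^i\int c_{r-i}(\cV_{\cP})\,\theta^i\qquad(\lambda=0,1,2).
\]
The coefficients are nonnegative, because $\cV_{\cP}$ is globally generated~\cite[Sect.~12.1]{Fu}. So the right hand side is convex for $\lambda\geq0$, and
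\begin{equation}\label{eq:convex}
  N!\,d=\phi(0)\geq2\phi(1)-\phi(2).
\end{equation}

To estimate $\phi(1)$, lower $\ell$ by $2N-2$ if $\chi=x$, and lower $\delta$ by $2N-2$ otherwise. This gives a space $\cP'$ and a number $D'=D(1-\O(1/\mu))$. For general $\v E_1,\dots,\v E_N\in\cP'$, the expression
\[
  \sum_a\v E_a\prod_{b\neq a}(\chi-\chi_b)^2
\]
defines an element of $U\cP$. Where the $\chi_a$ are distinct, its equations at $\sigma_a$ are equivalent to those of~$\v E_a$. By Lemma~\ref{lem:decoupled}, we get $\phi(1)\geq D'^N$.

To estimate $\phi(2)$, we use $\phi(2)\leq\#(U^2\cP^N)$. Let $G$ be as in the proof of Lemma~\ref{lem:line}. Choose a projective model of~$\cB$, independent of $\delta$ and~$\ell$, with the following properties for each~$a$. The pair $(p_a,\v v_a)$ defines a morphism to $G\times\set P^{n-1}$, and $w_{a,1}$ defines a morphism to~$\set P^1$. Moreover, the restriction of differentials at $p_a$ to the space $\v z=\mathrm{const}$ extends to a surjection from the pullback of $\Omega_G$ onto a bundle $\Omega_a$ of rank $n+1$. Let $H_a$ and $T_a$ be the pullbacks of $H$ and~$T$.

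The bundle of $1$-jets of $\cO(\delta H+\ell T)^n$ is generated by~$\cP$. Contracting its differential part with $\v v_a$ and projecting to $\Omega_a$ gives a quotient of rank $2n+1$, which carries the left hand sides of~\eqref{eq:sing}. This quotient has the Chern classes of $\mathcal W_a\otimes\cO(\delta H_a+\ell T_a)$, where $\mathcal W_a=\cO^n\oplus(\Omega_a\otimes\cO_{\set P^{n-1}}(1))$ does not depend on $\delta$ and~$\ell$. Hence
\[
  \#(U^\lambda\cP^N)=\int\prod_ac_{2n+1}\bigl(\mathcal W_a\otimes\cO(\delta H_a+\ell T_a+\lambda\theta)\bigr).
\]
For $\lambda=0$, this is~$D^N$. For $\lambda=2$, there are boundedly many further terms. Each of them is $\delta^\alpha\ell^\beta$ times a fixed intersection number that contains $\alpha$ factors~$H_a$, $\beta$ factors~$T_a$, and a factor~$\theta$.

These classes are pulled back from a variety of dimension $N(n+2)$, as they do not involve the~$\v v_a$. So a nonzero term has $\alpha+\beta<N(n+2)$. If $\chi=x$, then $\theta=2\sum_aT_a$, and $T_a^2=0$ also forces $\beta<N$. In both cases, $\delta^\alpha\ell^\beta\leq(\delta^{n+1}\mu)^N/\mu$. Since $N\geq2$ and $\delta\geq2$, the formula for $D$ shows that $\delta^{n+1}\mu=\O(D)$. Thus $\phi(2)\leq D^N(1+\O(1/\mu))$, and the claim follows from~\eqref{eq:convex}.
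\end{proof}

For part~(c), we construct a single curve with many nodes.

\begin{lem}\label{lem:explicit}
For $\delta\geq2$, we have $d\geq\binom{k+\ell}{k}^n\bigl((\delta-1)\delta^{n-1}\bigr)^N$.
\end{lem}

\begin{proof}
Choose polynomials $\pi_1,\dots,\pi_n$ of degree $k+\ell$ whose $n(k+\ell)$ roots are distinct and nonzero, and general polynomials $\rho_1,\dots,\rho_n$ of degree~$k$. On $\v z=0$, we have $y_{i,j}=x^{k-j}w_i$. So there is an $\v E\in\cP$ with
\[
  E_i(x,\v w,0)=\pi_i(x)\,w_i\prod_{s=1}^{\delta-1}\bigl(\rho_i(x)w_i-s\bigr)\qquad(i=1,\dots,n).
\]
For $s_1,\dots,s_n\in\{0,\dots,\delta-1\}$, this curve has the branch $w_j=s_j/\rho_j(x)$. Along it, $\det\v J$ is a nonzero constant times $\pi_1\cdots\pi_n$. By Lemma~\ref{lem:node}, the branch has a node at every root of every~$\pi_i$.

For each~$i$, select $k$ roots of~$\pi_i$. For each selected root of~$\pi_i$, select one of the $(\delta-1)\delta^{n-1}$ branches with $s_i\neq0$. The number of selections is the bound stated in the lemma.

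Every selection is spread. To see this, multiply the row of the matrix $(y_{i,j}(p_a))$ that belongs to a root $x_a$ of $\pi_i$ by $\rho_i(x_a)$. Now let each $\rho_i$ tend to the monic polynomial whose roots are the selected roots of~$\pi_i$. The limit is block diagonal, and its blocks are Vandermonde matrices with rows scaled by nonzero constants. So the determinant is nonzero for general~$\rho_i$.

Finally, add $\sum_{i,j}z_{i,j}\v M_{i,j}(\v y)$ to~$\v E$, where the $\v M_{i,j}$ are general vectors of linear forms. This sum has type $(2,1)$ and does not change the curve over $\v z=0$. It adds $(\v v_a\v M_{i,j}(p_a))_{i,j}$ to the normal of~$\sigma_a$. For a spread selection, these vectors can be prescribed freely, so all our selections become regular configurations. They persist for nearby~$\v E$, and Theorem~\ref{thm:exact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
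(a) The case $\delta=1$ follows from Theorem~\ref{thm:walks}. If $\delta\geq2$ and $N=1$, a general $\v E$ has $D$ singularities by Lemma~\ref{lem:line}. They avoid any given proper subvariety of~$\cB$, so they are spread, and $d=D$.

Now let $\delta\geq2$ and $N\geq2$. Choose two different coordinates $z$ and $z'=z_{i,j}$ of~$\v z$, and put
\[
  E_1=(x-1)(w_1-1)+z+(y_{i,j}-y_{i,j+1})^2,\qquad E_s=w_s-1\quad(s\geq2).
\]
Then $\v E\in\cP$. We have $E_1=z+z'^2+(x-1)R$, where $R=w_1-1+2z'y_{i,j+1}+(x-1)y_{i,j+1}^2$. So there is a node over $\v z=0$ at $x=1$, $\v w=(1,\dots,1)$, and its critical value function is $z+z'^2$. The germ $z+z'^2=0$ is curved, and it stays curved when we perturb $\v E$ to a tuple with algebraically independent coefficients. Hence $\cD_{\v E^*}$ is not a union of hyperplanes, and Lemma~\ref{lem:cross} gives $d<\binom DN$.

(b) By~(a), we may assume $\delta,N\geq2$. The claim then follows from Lemma~\ref{lem:asy} and $d\leq\binom DN\leq D^N/N!$.

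(c) The lower bound follows from Lemma~\ref{lem:explicit} and $\binom{k+\ell}k\geq(1+\ell/k)^k$. For the upper bound, we use $\gamma_n\leq\gamma_{n+1}\leq\binom{n+2}2\delta^2\leq3n^2\delta^2$. This gives $D\leq3n^2N\delta^{n+2}(1+\ell/k)$, and we conclude with $\binom DN\leq(3D/N)^N$.
\end{proof}

Polynomials of type $(\delta,\delta)$ have total degree at most $2\delta$. Part~(b) therefore shows that the exponent $N(n+2)+n$ is also optimal for the total degree used in~\cite{NY}.

We end with two examples. It would be interesting to find a closed formula for $d$ when $\delta,N\geq2$, or to reduce the factor $(18n^2\delta^2)^N$ between the two sides of~(c).

\begin{example}
For a single equation of order one, the largest degree of $f(0,t)$ is exactly $\delta+\ell\delta(3\delta-2)$, and the largest degree of $f(x,t)$ is $\delta$ times this number. For $\delta=2$ and $\ell=1$, the two degrees are $10$ and~$20$.
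\end{example}

\begin{example}
Consider $n$ quadratic equations of order one that are linear in~$x$. By Theorem~\ref{thm:lower}(c), the largest degree of $f_1(0,t)$ lies between $2^{n^2}$ and $(72n^2)^n\,2^{n^2}$. For a system of the same form in which $\Delta$ does not occur, B\'ezout's theorem limits the degree to~$2^n$.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABBG} A. Asinowski, A. Bacher, C. Banderier, and B. Gittenberger. Analytic combinatorics of lattice paths with forbidden patterns, the vectorial kernel method, and generating functions for pushdown automata. \emph{Algorithmica} 82 (2020).
\bibitem{BD} C. Banderier and M. Drmota. Combinatorics and asymptotics of positive systems of linear catalytic equations. arXiv:2605.22241, 2026.
\bibitem{BF} C. Banderier and P. Flajolet. Basic analytic combinatorics of directed lattice paths. \emph{Theoret. Comput. Sci.} 281 (2002).
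\bibitem{BCNS} A. Bostan, F. Chyzak, H. Notarantonio, and M. Safey El Din. Algorithms for discrete differential equations of order~1. \emph{Proc. ISSAC} 2022.
\bibitem{BNS} A. Bostan, H. Notarantonio, and M. Safey El Din. Fast algorithms for discrete differential equations. \emph{Proc. ISSAC} 2023. arXiv:2302.06203.
\bibitem{BM} M. Bousquet-M\'elou. Discrete excursions. \emph{S\'em. Lothar. Combin.} 57 (2008). arXiv:math/0701171.
\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne. Polynomial equations with one catalytic variable, algebraic series and map enumeration. \emph{J. Combin. Theory Ser. B} 96 (2006).
\bibitem{BK} M. Buchacher and M. Kauers. Inhomogeneous restricted lattice walks. \emph{Proc. FPSAC} 2019.
\bibitem{Fu} W. Fulton. \emph{Intersection Theory}. 2nd ed., Springer, 1998.
\bibitem{Go} L. G\"ottsche. A conjectural generating function for numbers of curves on surfaces. \emph{Comm. Math. Phys.} 196 (1998).
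\bibitem{KK} K. Kaveh and A. G. Khovanskii. Mixed volume and an extension of intersection theory of divisors. \emph{Moscow Math. J.} 10 (2010).
\bibitem{NY} H. Notarantonio and S. Yurkevich. Systems of discrete differential equations, constructive algebraicity of the solutions. \emph{Combinatorial Theory} 5(2) (2025). arXiv:2310.12812.
\bibitem{Po} D. Popescu. General N\'eron desingularization and approximation. \emph{Nagoya Math. J.} 104 (1986).
\end{thebibliography}

\end{document}
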